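\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\F}{\mathbb F}
\newcommand{\Z}{\mathbb Z}
\newcommand{\B}{\mathbb B}
\newcommand{\HFL}{\widehat{\mathit{HFL}}}
\newcommand{\HFK}{\widehat{\mathit{HFK}}}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\ev}{\operatorname{ev}}
\newcommand{\tK}{\widetilde K}
\newcommand{\tU}{\widetilde U}
\newcommand{\tL}{\widetilde L}
\newcommand{\dbar}{\bar\partial}

\begin{document}

\title{Localization for doubly-periodic knots via grid diagrams}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hendricks used the localization theorem of Seidel and Smith to construct
spectral sequences relating the link and knot Floer homology of a
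doubly-periodic knot to those of its quotient. We give a short combinatorial
proof of both of her theorems. The localization map is a count of positive
domains in a grid diagram which is invariant under a half turn. The argument
uses no equivariant Floer theory, no normal bundles and no $K$-theory.
\end{abstract}

\maketitle

\section{Introduction}

A knot $\tK\subset S^3$ is \emph{doubly-periodic} if it is carried to itself
by a half turn $\tau$ about an unknotted axis $\tU$ which it does not meet.
The quotient $S^3/\tau$ is again a three-sphere, and we write $K$ and $U$ for
the images of $\tK$ and $\tU$. Orient $\tL=\tK\cup\tU$, and hence $L=K\cup U$.
The two links have the same linking number $\lambda$, which is odd.

The link Floer homology $\HFL(L)$ of Ozsv\'ath and Szab\'o \cite{OS} is a
vector space over $\F=\Z_2$. It has Alexander gradings $A_1$ and $A_2$,
belonging to $K$ and $U$, which here take values in $\frac12+\Z$. Let $V$ and
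$W$ be two-dimensional vector spaces. The generators of $V$ have $A_1=0$ and
$A_1=-1$, and all other Alexander gradings on $V$ and $W$ vanish. Our aim is
an elementary proof of the following two theorems of Hendricks.

\begin{theorem}\label{link}
For every $n_1\geq1$ there is a spectral sequence of $\F((\theta))$-modules
with
\begin{align*}
E^1&=\HFL(\tL)\otimes V^{\otimes(2n_1-1)}\otimes\F((\theta)),\\
E^\infty&\cong\HFL(L)\otimes V^{\otimes(n_1-1)}\otimes\F((\theta)).
\end{align*}
It is a direct sum over Alexander bigradings. For $a\in\Z$ and any $b$, the
summand in grading $(2a+\frac12,b)$ converges to the summand in grading
$(a+\frac12,b)$. All other summands converge to zero.
\end{theorem}

\begin{theorem}\label{knot}
For every $n_1\geq1$ there is a spectral sequence of $\F((\theta))$-modules
with
\begin{align*}
E^1&=\HFK(\tK)\otimes V^{\otimes(2n_1-1)}\otimes W\otimes\F((\theta)),\\
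E^\infty&\cong\HFK(K)\otimes V^{\otimes(n_1-1)}\otimes W\otimes\F((\theta)).
\end{align*}
It is a direct sum over Alexander gradings. For $a\in\Z$, the summand in
grading $2a+\frac{1-\lambda}2$ converges to the summand in grading
$a+\frac{1-\lambda}2$. All other summands converge to zero.
\end{theorem}

These are \cite[Theorems 1.2 and 1.3]{He}, where they are proved for one value
of $n_1$, bounded by half the number of crossings of a periodic diagram. The
sharpest case $n_1=1$ is due to Hendricks, Lipshitz and Sarkar
\cite[Theorem 1.16]{HLS}. As in \cite{He}, comparing top Alexander gradings in
Theorem~\ref{knot} gives Edmonds' inequality
$g(\tK)\geq2g(K)+\frac{\lambda-1}2$.

Hendricks' proof applies the Floer-theoretic localization theorem of Seidel and
Smith \cite{SS} to a symmetric product, and verifies its hypothesis by a Chern
class computation. In \cite{HLS} the spectral sequences are shown to be
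computable from suitable nice diagrams, but their limit is still identified
using \cite{SS}. Large \cite{La} and Bao, Lawson and Mak \cite{BLM} have
extended the localization theorem, again by analysis of holomorphic strips.
Lipshitz and Treumann \cite{LT} have an algebraic approach to double covers,
which requires bordered Floer homology and a formality hypothesis. We use none
of these results. Holomorphic disks enter only through the standard facts of
Section~\ref{background}, none of which involves a group action.

The idea is as follows. The link $\tL$ has a grid diagram on which $\tau$ acts
by a half turn, and the symmetric generators are the generators of a Heegaard
diagram for $L$. Their inclusion into the Tate complex of the grid is not a
chain map, so we correct it by counting larger positive domains. The
obstructions to doing so lie in a complex of positive domains, and they vanish
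because this complex has one-dimensional homology. The use of such complexes
for obstruction theory goes back to Manolescu, Ozsv\'ath and Thurston
\cite{MOT}. Our Lemma~\ref{planar} and the filtration to which it is applied
are adapted from Manolescu and Sarkar \cite[Proposition 3.4]{MS}, who also
point out that one must allow domains to cross basepoints. The new ingredient
is the equivariant complex of Section~\ref{complex}. We do not compare the
differentials in our spectral sequences with those in \cite{He}; the theorems
do not require this.

Section~\ref{background} reviews link Floer homology and grid diagrams.
Section~\ref{symmetric} describes the symmetric grid and its quotient.
Section~\ref{localization} constructs the localization map, and
Section~\ref{proofs} deduces Theorems~\ref{link} and~\ref{knot}.

\section{Link Floer homology and grid diagrams}\label{background}

\subsection{Multipointed Heegaard diagrams}

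Consider an admissible Heegaard diagram for a two-component link $K\cup U$ with
linking number $\lambda$, and call its two types of basepoint $O$ and $X$. If
$D$ is a domain from $x$ to $y$, then $A_i(x)-A_i(y)$ is the total multiplicity
of $D$ at the $X$'s of the $i$th component, minus that at its $O$'s.

Choose a set $\B$ of \emph{blocked} basepoints. Take a variable $u_O$ for each
$O\notin\B$, which lowers the Maslov grading by two and the Alexander grading
of its component by one. Set $\wt(D)=\prod u_O^{D(O)}$ if $D$ vanishes on $\B$,
and $\wt(D)=0$ otherwise. The Floer complex is the free $\F[u_O]$-module on the
generators, and its differential counts holomorphic disks of index one with
these weights. The following is standard; see \cite[Sections 3, 6 and 7]{OS}
and \cite[Section 2]{MOS}.

\begin{proposition}\label{standard}
Suppose $\B$ contains every $X$ on $K$, exactly $k\geq1$ of the $O$'s on $K$,
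and exactly $l\geq1$ of the $O$'s on $U$.
\begin{enumerate}
\item If $\B$ contains every $X$ on $U$ and $l=1$, the homology is
$\HFL(K\cup U)\otimes V^{\otimes(k-1)}$.
\item If $\B$ contains no $X$ on $U$, the homology is
$\HFK(K)\otimes V^{\otimes(k-1)}\otimes W^{\otimes l}$, with Alexander grading
$A_1-\lambda/2$.
\end{enumerate}
\end{proposition}

For a grid diagram, the differential counts empty rectangles \cite{MOS}. We
also use the theorem of Sarkar and Wang \cite[Section 3]{SW}: suppose that all
regions of a diagram are bigons or squares, and that some subset of $\B$ has
exactly one point in each component of the complement of the $\alpha$ curves,
and likewise for the $\beta$ curves. Then the differential counts each empty
embedded bigon or square once, and counts nothing else.

\subsection{Domains on a grid}

We draw a grid of size $N$ on $\mathbb R^2/N\Z^2$, with its squares centered at
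the integer points $(i,j)$. A generator is a permutation $x$ of
$\{1,\dots,N\}$, drawn as the set of vertices $(i-\frac12,x(i)-\frac12)$. A
\emph{domain} from $x$ to $y$ is an integer-valued function $D$ on the squares
such that, at every vertex $p$,
\[
D(\mathrm{NE})+D(\mathrm{SW})-D(\mathrm{NW})-D(\mathrm{SE})=[p\in x]-[p\in y].
\]
\emph{All our domains are required to vanish on the square $(0,0)$.} We write
$D*D'$ for concatenation and $0_x$ for the constant domain at $x$, and call $D$
\emph{positive} if $D\geq0$. The \emph{frame} is the union of row $0$ and
column $0$. An \emph{annulus} is any other row or column; it is a domain from
each generator to itself, and meets the frame in one square. By a
\emph{rectangle} we always mean an empty one.

We need two facts about the Maslov index $\mu$, which is additive and equals
two on annuli; see \cite{MOS} or \cite[Section 2.1]{MS}.
\begin{enumerate}
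\item[(G1)] A nonconstant positive domain has $\mu\geq1$, with equality exactly
for rectangles.
\item[(G2)] A positive domain with $\mu=2$ is a concatenation of two rectangles
in exactly two ways, unless it is an annulus, in which case there is exactly
one way.
\end{enumerate}

For $0\leq i,j\leq N$ put $r_x(i,j)=\#\{k\leq i: x(k)\leq j\}$. Then $r_x-r_y$
is the domain from $x$ to $y$ which vanishes on the frame. Hence every domain
from $x$ to $y$ has the form
\begin{equation}\label{form}
D(i,j)=r_x(i,j)-r_y(i,j)+a_i+b_j,
\end{equation}
where $a_i=D(i,0)$ and $b_j=D(0,j)$. The generator $x_0(i)=N+1-i$ satisfies
$r_{x_0}\leq r_x$ for all $x$.

\section{Grid diagrams for doubly-periodic knots}\label{symmetric}

\subsection{A symmetric grid and its quotient}

\begin{lemma}\label{grid}
The link $\tL$ has a grid diagram of even size $N=2m$ on which $\tau$ acts by
$(i,j)\mapsto(-i,-j)$. The basepoints of $\tU$ lie in the four fixed squares,
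with $O$'s at $(0,0)$ and $(m,m)$. The quotient is an admissible Heegaard
diagram for $L$ on the sphere.
\end{lemma}

\begin{proof}
Take $\tau$ to be complex conjugation on $S^3\subset\mathbb C^2$. It acts on
the Clifford torus by $(s,t)\mapsto(-s,-t)$, and $\tU$ meets each of the two
solid tori in diameters of two meridian disks. Draw a periodic diagram of $\tK$
in the square $0<s,t<2\pi$, symmetric about the center. Make it rectilinear,
with vertical segments crossing over horizontal ones, no two segments
collinear, and none on a line through the center. This can be done
symmetrically, because $\tau$ acts freely on the diagram and preserves the two
directions. The corners and the four fixed points are the basepoints of a grid
for $\tL$. Since $\tau$ preserves the orientation of $\tK$, it takes $O$'s to
$O$'s. Translating by $(m,0)$ if necessary puts an $O$ at $(0,0)$.

The $\alpha$ disks cut their solid torus into $N$ balls, each containing a
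trivial arc of $\tL$. Two of these balls are rotated about their arcs, and the
rest are exchanged in pairs. The quotient is therefore a ball cut into $m+1$
balls, each containing a trivial arc of $L$. The same holds for the $\beta$
disks. Admissibility follows by pulling periodic domains back to the grid.
\end{proof}

Let $\B_0$ consist of the square $(0,0)$, all $X$'s on $\tK$, and one pair of
$O$'s on $\tK$ exchanged by $\tau$. Put
\[
\B_1=\B_0\cup\{(0,m),(m,0)\},\qquad \B_2=\B_0\cup\{(m,m)\}.
\]
Let $(C_i,\partial)$ be the grid complex with $\B_i$ blocked. For $i=1,2$, let
$(\bar C_i,\dbar)$ be the complex of the quotient diagram with the image of
$\B_i$ blocked. By Proposition~\ref{standard},
\begin{equation}\label{homologies}
\begin{aligned}
H(C_1)&=\HFL(\tL)\otimes V, & H(\bar C_1)&=\HFL(L),\\
H(C_0)&=\HFK(\tK)\otimes V\otimes W,\quad &
H(\bar C_2)&=\HFK(K)\otimes W^{\otimes2}.
\end{aligned}
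\end{equation}
The half turn takes rectangles to rectangles. Acting on both generators and
variables, it is therefore a chain involution of $C_i$. It preserves the
relative gradings, and so, having finite order, the absolute ones.

We call a generator or domain \emph{symmetric} if it is fixed by $\tau$. Taking
preimages identifies the generators of the quotient diagram with the symmetric
generators. Send the variable of a basepoint in the quotient to the product of
the variables of its one or two preimages. This identifies $\bar C_i$, as a
vector space, with the span of the $\tau$-fixed monomials
$\prod u_O^{k_O}\cdot x$ in $C_i$. The heart of the paper is the following.

\begin{theorem}\label{main}
For $i=1,2$ there is a quasi-isomorphism
\[
F\colon(\bar C_i,\dbar)\longrightarrow(C_i,\partial+1+\tau).
\]
It preserves the Alexander gradings inherited from $C_i$, namely $(A_1,A_2)$
for $i=1$ and $A_1$ for $i=2$.
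\end{theorem}

\subsection{The differential of the quotient}

Let $R=I\times J$ be a rectangle starting at a symmetric generator. If $R$ is
symmetric, it contains exactly one fixed square. If $R$ contains no fixed
square, then one of the arcs $I,J$ misses both $0$ and $m$. In that case $R$
and $\tau R$ are disjoint as closed sets, and can be concatenated in either
order.

\begin{definition}
A \emph{move} is a domain starting at a symmetric generator which is either a
symmetric rectangle, or a sum $R+\tau R$ for a rectangle $R$ containing no
fixed square.
\end{definition}

The regions of the quotient diagram are squares, except for four bigons around
the branch points. By additivity of the Euler measure, an embedded bigon
contains one branch point and an embedded square contains none. So the moves
are exactly the preimages of empty embedded bigons and squares. The sets $\B_1$
and $\B_2$ each contain a symmetric set with one square in every row and
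column, so the theorem of Sarkar and Wang applies and gives
\[
\dbar x=\sum_{\text{moves }E\text{ from }x\text{ to }y}\wt(E)\,y .
\]

Let $Q_1,Q_2$ be the two symmetric annuli, row $m$ and column $m$. List the
other annuli in pairs $P_k$ and $P_k'=\tau P_k$. We need the analog of (G2)
for moves.

\begin{lemma}\label{twomoves}
A domain starting at a symmetric generator $x$ is a concatenation of two moves
in an odd number of ways if and only if it is $Q_1$, $Q_2$ or some $P_k+P_k'$.
\end{lemma}

\begin{proof}
Let $\nu(D)$ be $\mu(D)$ plus the total multiplicity of $D$ at the fixed
squares. Moves have $\nu=2$, so we need only consider a symmetric positive
domain $E$ with $\nu(E)=4$.

If $E$ contains an annulus, then it contains one of the listed domains. These
have $\nu=4$, so by (G1) it equals one. Each annulus contains exactly one
rectangle starting at $x$, and it follows that $E$ has exactly one
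decomposition.

Otherwise, consider the span of the positive domains $D\leq E$ starting at $x$.
Let $\partial_k$ append, in all ways that stay $\leq E$, a rectangle containing
$k-1$ fixed squares. By (G2), $1+\tau+\sum_k\partial_k$ is a differential.
Filter it by $\nu$, which $\partial_k$ raises by $k$. Then $d_0=1+\tau$, so the
first page is spanned by the symmetric domains. If $D$ is symmetric, then
$\partial_1D=(1+\tau)Y$, where $Y$ is the sum of the terms $D*R$ with one $R$
chosen from each pair $\{R,\tau R\}$. Thus $d_1=0$, and $d_2D$ is the sum of
the symmetric terms of $\partial_2D+\partial_1Y$. Those of $\partial_2D$ come
from symmetric rectangles. If a term $D*R*R'$ of $\partial_1Y$ is symmetric,
then $\tau R\leq R'$ because $R$ and $\tau R$ are disjoint, so $R'=\tau R$ by
(G1). Hence $d_2$ appends a move in all ways that stay $\leq E$. The
coefficient of $E$ in $d_2^2(0_x)=0$ is the number we want.
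\end{proof}

\section{The localization map}\label{localization}

\subsection{Acyclicity inside the frame}

Let $\partial_\circ$ be the operator on domains which appends, in all possible
ways, a rectangle containing no square of the frame.

\begin{lemma}\label{planar}
Fix a generator $x$ and nonnegative multiplicities $(a,b)$ on the frame, with
$(x,a,b)\neq(x_0,0,0)$. The span of the positive domains starting at $x$ with
these multiplicities is acyclic under $\partial_\circ$.
\end{lemma}

\begin{proof}
By \eqref{form}, these domains correspond to the generators $y$ with
$r_y\leq f$, where $f(i,j)=r_x(i,j)+a_i+b_j$. After a reflection in the
diagonal we may assume that $a\neq0$ or $a=b=0$. We claim that there is an $i$
with $0<i<N$ and
\begin{equation}\label{concave}
f(i,j)\geq\min\{f(i-1,j)+1,\ f(i+1,j)\}\quad\text{for all }j.
\end{equation}
If $a\neq0$, then since $a_0=0$ we may take $i$ with $a_i>a_{i-1}$. If $a=b=0$,
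then $x\neq x_0$, so we may take $i$ with $x(i)<x(i+1)$, and \eqref{concave} is
an equality.

Pair off all generators as $\{y,y'\}$, where $y$ and $y'$ differ by exchanging
their values at $i$ and $i+1$, and $y'(i)<y'(i+1)$. Then $r_{y'}=r_y$ outside
column $i$, while
\[
r_y(i,j)\leq r_{y'}(i,j)=\min\{r_y(i-1,j)+1,\ r_y(i+1,j)\}.
\]
By \eqref{concave}, $r_y\leq f$ if and only if $r_{y'}\leq f$. Now filter by
the total multiplicity of a domain outside column $i$. The associated graded
differential counts rectangles within column $i$. It sends each $y'$ to its
partner $y$, and is therefore acyclic.
\end{proof}

\subsection{An equivariant complex of positive domains}\label{complex}

Let $\mathcal K$ be the space of possibly infinite $\F$-linear combinations of
positive domains which start at a symmetric generator and end anywhere. The
involution $\tau$ acts on $\mathcal K$. Each annulus acts by adding itself to a
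domain, and we write these commuting operators multiplicatively. Define
\[
\dbar D=\sum_{\text{moves }E}E*D .
\]
We would like to use the differential $\partial+1+\tau+\dbar$, where $\partial$
appends a rectangle, but its square is a nonzero polynomial in the annuli. Two
small corrections remove this term. Put
\[
g=1+\sum_kP_k,\qquad
\gamma_{P_k}=1+\sum_{l<k}P_l',\qquad
\gamma_{P_k'}=1+\sum_{l<k}P_l,\qquad
\gamma_{Q_1}=\gamma_{Q_2}=1 .
\]
For a rectangle $R$, let $\gamma(R)$ be the product of the $\gamma_P$ over
those annuli $P$ whose frame square lies in $R$. Set
\[
\partial_\gamma D=\sum_{\text{rectangles }R}\gamma(R)\,(D*R),
\qquad
\delta=\partial_\gamma+(1+g\tau)+\dbar .
\]

\begin{lemma}
We have $\delta^2=0$.
\end{lemma}

\begin{proof}
The three summands commute with one another, so we need only add their squares.
The product $\gamma(R)\gamma(R')$ depends only on $R+R'$, and equals $\gamma_P$
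when $R+R'$ is an annulus $P$. By (G2), direct calculation, and
Lemma~\ref{twomoves} respectively,
\begin{align*}
\partial_\gamma^2=\sum_P\gamma_PP
 &=Q_1+Q_2+\sum_k(P_k+P_k')+\sum_{k\neq l}P_kP_l',\\
(1+g\tau)^2&=\sum_k(P_k+P_k')+\sum_{k,l}P_kP_l',\\
\dbar^2&=Q_1+Q_2+\sum_kP_kP_k'.
\end{align*}
The sum is zero.
\end{proof}

\begin{proposition}\label{cycle}
There is a $\Phi\in\mathcal K$ with $\delta\Phi=0$ in which the constant domain
$0_x$ has coefficient $1$ for every symmetric $x$.
\end{proposition}

\begin{proof}
Give a domain starting at $x$ the \emph{level}
\[
\Bigl(\text{total multiplicity on the frame},\ \ \sum_{i,j}r_x(i,j)\Bigr),
\]
and order levels lexicographically. There are finitely many positive domains
below any given level. Adding an annulus raises the level. So does prepending a
move from $x'$ to $x$: either it meets the frame, or it equals $r_{x'}-r_x$.
Hence $\delta$ is filtered, with associated graded $\partial_\circ+1+\tau$.

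The lowest level contains only $0_{x_0}$. Every other level is acyclic under
$\partial_\circ$ by Lemma~\ref{planar}. Filtering it by $\mu$, which
$\partial_\circ$ raises and $\tau$ preserves, shows that it is also acyclic
under $\partial_\circ+1+\tau$. Solving one level at a time, we see that the
subcomplex $\mathcal K'$ of sums not involving $0_{x_0}$ is acyclic. As $x_0$
is symmetric, $\delta(0_{x_0})$ is a cycle in $\mathcal K'$. It therefore
equals $\delta\Psi$ for some $\Psi\in\mathcal K'$, and we put
$\Phi=0_{x_0}+\Psi$.

Write $c(D)$ for the coefficient of $D$ in $\Phi$. We claim that
$c(0_x)=c(0_y)$ whenever there is a move from $x$ to $y$ avoiding the frame. If
the move is a symmetric rectangle $R$, the coefficient of $R$ in $\delta\Phi$
is $c(0_x)+c(0_y)$. If the move is $R+\tau R$, the coefficients of $R$ and of
$R+\tau R$ in $\delta\Phi$ are
\[
c(0_x)+c(R)+c(\tau R)\qquad\text{and}\qquad c(R)+c(\tau R)+c(0_y).
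\]
All these coefficients vanish, which proves the claim.

The symmetric permutations form the hyperoctahedral group. It is generated by
$s_m$ and the products $s_is_{N-i}$ for $0<i<m$, where $s_i$ is the
transposition of $i$ and $i+1$. Right multiplication by one of these is
realized, in one direction or the other, by a move in columns $i$ and $N-i$ (or
in column $m$) which avoids the frame. Hence $c(0_x)=c(0_{x_0})=1$ for all
symmetric $x$.
\end{proof}

\subsection{Proof of Theorem~\ref{main}}

Fix $i\in\{1,2\}$. For a positive domain $D$ ending at $y$, put
$\ev(D)=\wt(D)\,y\in C_i$. Since $\B_i$ meets every row and column,
\eqref{form} shows that all the frame multiplicities of $D$ are at most $N$
when $\wt(D)\neq0$. So $\ev$ vanishes on all but finitely many domains, and is
defined on $\mathcal K$. Each $P_k$ and $P_k'$ contains an $X$ of $\tK$. Thus
the corrections $g$ and $\gamma(R)$ evaluate to $1$, and
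\[
\ev\circ(\partial_\gamma+1+g\tau)=(\partial+1+\tau)\circ\ev .
\]

Let $\Phi_x$ be the part of $\Phi$ which starts at $x$. Define
$F(x)=\ev(\Phi_x)$, and extend linearly over the $\tau$-invariant monomials in
the $u_O$. The part of the equation $\delta\Phi=0$ which starts at $x$ reads
\[
(\partial_\gamma+1+g\tau)\Phi_x
=\sum_{\text{moves }E\text{ from }x\text{ to }y}E*\Phi_y .
\]
Applying $\ev$ gives $(\partial+1+\tau)F=F\dbar$.

The map $F$ preserves the stated Alexander gradings, because the domains it
counts avoid the corresponding $X$'s. In each such grading $C_i$ is
finite-dimensional, since every variable lowers one of these gradings. Filter
both complexes by the Maslov grading of $C_i$, which $\partial$ and $\dbar$
strictly lower. By Proposition~\ref{cycle} and (G1), the associated graded map
of $F$ is the inclusion
\[
(\bar C_i,0)\longrightarrow(C_i,1+\tau).
\]
The involution permutes the monomial basis of $C_i$, and $\bar C_i$ is spanned
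by the fixed elements. So this inclusion is a quasi-isomorphism, and therefore
so is $F$.\qed

\section{The spectral sequences}\label{proofs}

Let $C$ be a chain complex, bounded above, with a chain involution $\tau$.
Write $T(C)=H(C,\partial+1+\tau)$. If $\theta$ has degree $-1$, the Tate
complex
\[
\bigl(C\otimes\F[\theta,\theta^{-1}],\ \partial+\theta(1+\tau)\bigr)
\]
is a copy of $C$ in each degree, and its homology is
$T(C)\otimes\F[\theta,\theta^{-1}]$. Filter it by powers of $\theta$. In each
degree the filtration is exhaustive and eventually zero, so its spectral
sequence converges. Extending scalars, we obtain
\begin{equation}\label{tate}
E^1=H(C)\otimes\F((\theta)),\qquad E^\infty\cong T(C)\otimes\F((\theta)).
\end{equation}
For our complexes this splits along the Alexander gradings. It remains to keep
track of those gradings, and of the factors $V$ and $W$.

\begin{lemma}\label{gradings}
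A generator of the quotient diagram in grading $(A_1,A_2)$ lifts to a generator
in grading $(2A_1-\frac12,A_2)$. The same holds for monomials.
\end{lemma}

\begin{proof}
Any two generators of the quotient diagram are joined by a domain. Pulling it
back doubles its total multiplicities at the $O$'s and at the $X$'s of $K$, and
preserves those of $U$. The variables behave in the same way. So the lift lies
in grading $(2A_1+c_1,A_2+c_2)$ for some constants $c_1,c_2$.

Let $p_L(t_1,t_2)$ be the Poincar\'e polynomial of $\HFL(L)$ in the Alexander
gradings. In each bigrading, $\dim C_1\equiv\dim\bar C_1$ modulo two, so
\eqref{homologies} gives
\[
(1+t_1^{-1})\,p_{\tL}(t_1,t_2)\equiv
t_1^{c_1}t_2^{c_2}\,p_L(t_1^2,t_2)\pmod 2 .
\]
Both $p_L$ and $p_{\tL}$ are invariant under
$(t_1,t_2)\mapsto(t_1^{-1},t_2^{-1})$ \cite[Proposition 8.2]{OS}. Modulo two,
$p_L$ is $\prod_i(t_i^{1/2}+t_i^{-1/2})$ times the Alexander polynomial
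$\Delta_L$ \cite[Theorem 1.3]{OS}. This is nonzero, since
$\Delta_L(1,1)=\pm\lambda$ is odd \cite{To}. Comparing the centers of symmetry
of the two sides gives $(c_1,c_2)=(-\frac12,0)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{link}]
For $n_1=1$, apply \eqref{tate} to $C_1$. The first page is given by
\eqref{homologies}, and $T(C_1)\cong H(\bar C_1)=\HFL(L)$ by
Theorem~\ref{main}. By Lemma~\ref{gradings}, this isomorphism matches the
grading $(2a+\frac12,b)$ with $(a+\frac12,b)$, and $T(C_1)$ vanishes in all
other gradings.

To increase $n_1$ by one, replace the complex $C$ by $C\otimes V\otimes V$,
with $\tau$ exchanging the two new factors. This is the direct sum of $C$, a
copy of $C$ with $A_1$ lowered by two, and a pair of complexes exchanged by
$\tau$. The pair contributes nothing to $T$. Since $A_1$ is halved in passing
to the quotient, the limit is tensored with one copy of $V$.
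\end{proof}

\begin{proof}[Proof of Theorem~\ref{knot}]
For $n_1=1$, apply \eqref{tate} to $C_0$, whose homology is given by
\eqref{homologies}. Let $u$ be the variable of the $O$ at $(m,m)$, so that
$C_2=C_0/uC_0$. Let $h\colon C_0\to C_0$ be the part of $\partial$ which counts
rectangles containing the square $(0,m)$. This square is fixed, so $h$ commutes
with $\tau$. The only annulus containing it is row $m$, which has weight $u$,
so (G2) gives $\partial h+h\partial=u$. Hence $u$ acts by zero on $T(C_0)$, and
there is an exact sequence
\[
0\longrightarrow T(C_0)\longrightarrow T(C_2)\longrightarrow T(C_0)
\longrightarrow0
\]
preserving $A_1$. By Theorem~\ref{main} and \eqref{homologies},
$T(C_2)\cong\HFK(K)\otimes W^{\otimes2}$. Counting dimensions in each grading,
we conclude that $T(C_0)\cong\HFK(K)\otimes W$.

By Proposition~\ref{standard}, the knot Floer grading is $A_1-\lambda/2$ both
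upstairs and downstairs. Lemma~\ref{gradings} therefore matches
$2a+\frac{1-\lambda}2$ with $a+\frac{1-\lambda}2$, and the other gradings
vanish in the limit. Larger values of $n_1$ are obtained as before.
\end{proof}

\end{document}
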